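\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\De}{\Delta}
\newcommand{\nuinf}{\nu^\infty}
\newcommand{\ut}{\underline{t}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}

\title{Time Averages for Random Maps:\\
a Short Proof of Ara\'ujo's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ara\'ujo proved that a diffeomorphism of a compact manifold, under
nondegenerate parametric noise, has finitely many physical measures, and
that they give the time averages of almost every random orbit of every
point. We give a short, self-contained proof of the complete statement. It
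rests on a minimum principle for the averaging operator and on Baire's
category theorem, and needs no regularity of the transition densities.

\smallskip\noindent
Key-words: random perturbations, physical probabilities, harmonic
functions, Baire category.

\begin{center}{\bf R\'esum\'e}\end{center}

Nous donnons une preuve courte du th\'eor\`eme d'Ara\'ujo sur la finitude
des mesures physiques d'un diff\'eomorphisme soumis \`a un bruit
param\'etrique. Elle repose sur un principe du minimum et sur le
th\'eor\`eme de Baire.

\smallskip\noindent
Mots-cl\'es: perturbations al\'eatoires, probabilit\'es physiques,
fonctions harmoniques, cat\'egorie de Baire.
\end{abstract}

\tableofcontents

\section{Introduction}

A surface diffeomorphism can have infinitely many sinks, as Newhouse
discovered in~\cite{N}. Palis conjectured in~\cite{Pa} that systems with
finitely many attractors are nevertheless dense. In the presence of noise
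finiteness is a theorem. Following work of Forn{\ae}ss and Sibony~\cite{FS}
on rational functions, Ara\'ujo showed in~\cite[Theorem~1]{A} that
{\em if the noise spreads each orbit over a ball of definite size, and does
so in an absolutely continuous way, then finitely many physical measures
describe almost every random orbit of every point}.

His proof occupies sections 5 to 9 of~\cite{A}. It orders the cycles of
open sets permuted by the dynamics, and studies limit sets along generic
perturbations by means of martingale convergence, Luzin's theorem and
density points.

Here we prove the same statement (Theorem~\ref{main}) in about two pages.
The key observation is that, under absolutely continuous noise,
{\em every bounded harmonic function is a pointwise limit of continuous
functions}. By Baire's theorem it must then be constant on each minimal
invariant set. This gives ergodicity, and it also turns the ``almost every
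point'' of Birkhoff's theorem into ``every point''. Apart from elementary
topology and measure theory, the theorems of Baire and Birkhoff are all
that we quote. The application to homoclinic tangencies
in~\cite[Theorem~2]{A} requires a separate geometric study, which we do not
revisit.

\medskip

Other approaches are available when more is known about the transition
probabilities. Brin and Kifer~\cite{BK} assume continuous densities.
Zmarrou and Homburg~\cite{ZH} and Bena\"{\i}m and Tough~\cite{BT} assume
smooth, nondegenerate dependence on the noise parameter. Ara\'ujo and
Ayta\c{c}~\cite{AA} treat transitive maps under stronger conditions on the
noise.

The closest later work is that of Barrientos, Nakamura, Nakano and
Toyokawa~\cite{BNNT}. From $L^1$-continuity of the densities in the initial
point they obtain eventual compactness of the transfer operator. The theory
of constrictive Markov operators then gives finiteness, with time averages
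for almost every initial point. To cover Ara\'ujo's setting they assert
that, for some iterate, this $L^1$-continuity follows from continuity of
the maps and absolute continuity of the noise (section~1.1 of the arXiv
version). In that generality the implication fails, as we show in
section~\ref{example}. Our proof needs neither this continuity nor any
operator theory.

\medskip

Several ideas below are borrowed. The plan of attaching one measure to each
minimal invariant region, and of sorting perturbations by the region they
lead to, is Ara\'ujo's. The link between invariant events and harmonic
functions goes back to Blackwell~\cite{Bl}; see~\cite[Chapter~17]{MT}. The
lower bound for the resolvent in Lemma~\ref{minimum} is standard; see
e.g.~\cite[section~2.1]{BT}. Lemma~\ref{liouville} ends with Baire's
argument for functions of the first class. For Feller chains already known
to be irreducible, category arguments appear in~\cite[Chapter~6]{MT}, and
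related ergodic properties of topologically recurrent chains were studied
by Skorokhod~\cite{Sk}. Our contribution is to combine these devices,
through the observation above, into a proof of the whole theorem.

\medskip

Sections~\ref{notation} and~\ref{invariant} contain the definitions and the
statement. The proof is outlined in section~\ref{tour} and carried out in
sections~\ref{fundamental} to~\ref{averages}. The last two sections, which
the proof does not use, contain an example and two questions.

\section{Notation, Definitions and the Main Theorem}
\label{notation}

The setting is that of~\cite{A}. Let $M$ be a compact connected Riemannian
manifold without boundary and $m$ its normalized volume. Let $B^p$ be the
open unit ball of $\mathbb R^p$, and let $f:M\times B^p\to M$ be a $C^1$
map such that each $f_t=f(\cdot,t)$ is a diffeomorphism.

\subsection{Parametric Noise}

Fix a closed ball $T\subset B^p$ with center $a$ and radius $\epsilon>0$,
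and let $\nu$ be normalized Lebesgue measure on $T$. Give
$\De=T^{\mathbb N}$ the product topology and the product measure $\nuinf$.
The orbit of $x\in M$ under $\ut=(t_1,t_2,\dots)\in\De$ is
\[
f^0(x,\ut)=x,\qquad f^k(x,\ut)=f_{t_k}\circ\dots\circ f_{t_1}(x).
\]
Each $f^k:M\times\De\to M$ is continuous, and nonempty open subsets of
$\De$ have positive measure. We write $f^k(x,\nuinf)$ for the image of
$\nuinf$ under $f^k(x,\cdot)$.

\subsection{Stationary Probabilities and Ergodic Basins}

Let $\sigma$ be the left shift on $\De$ and
$S(x,\ut)=(f_{t_1}(x),\sigma\ut)$. A probability $\mu$ on $M$ is
{\em stationary} if $S$ preserves $\mu\times\nuinf$. It is {\em ergodic}
if, in addition, every Borel set $Y$ with $S^{-1}Y=Y$ has
$\mu\times\nuinf$-measure $0$ or $1$.

Let $G(\mu)$ be the set of pairs $(x,\ut)$ such that
\[
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\varphi(f^j(x,\ut))
=\int\varphi\,d\mu\qquad\text{for every }\varphi\in C(M,\mathbb R).
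\]
Clearly $S^{-1}G(\mu)=G(\mu)$. It is enough to test a countable dense set
of functions $\varphi$. Hence $G(\mu)$ is Borel and, by Birkhoff's theorem,
has full $\mu\times\nuinf$-measure when $\mu$ is ergodic. The
{\em ergodic basin} $E(\mu)$ is the set of $x$ such that
$(x,\ut)\in G(\mu)$ for $\nuinf$-a.e.\ $\ut$. An ergodic stationary
probability is {\em physical} if $m(E(\mu))>0$.

\subsection{Statement of the Result}

\begin{maintheorem}[Ara\'ujo]\label{main}
Suppose that there are $K\in\mathbb N$ and $\xi_0>0$ such that, whenever
$k\ge K$ and $x\in M$,
\begin{enumerate}
\item[A)] $f^k(x,\De)\supset B(f_a^k(x),\xi_0)$;
\item[B)] $f^k(x,\nuinf)\ll m$.
\end{enumerate}
Then there are finitely many probabilities $\mu_1,\dots,\mu_l$ on $M$ such
that
\begin{enumerate}
\item each $\mu_i$ is physical and $\mu_i\ll m$;
\item the supports of the $\mu_i$ are pairwise disjoint;
\item every $x\in M$ has open sets $V_1(x),\dots,V_l(x)\subset\De$ with
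\begin{enumerate}
\item $V_i(x)\cap V_j(x)=\emptyset$ for $i\ne j$;
\item $\nuinf(V_1(x)\cup\dots\cup V_l(x))=1$;
\item $(x,\ut)\in G(\mu_i)$ for $\nuinf$-a.e.\ $\ut\in V_i(x)$.
\end{enumerate}
Moreover, each map $x\mapsto V_i(x)$ is continuous for the distance
$d_\nu(V,W)=\nuinf(V\triangle W)$.
\end{enumerate}
\end{maintheorem}

\section{Invariant Sets and Harmonic Functions}
\label{invariant}

\begin{definition}
A set $F\subset M$ is {\em invariant} if $f_t(F)\subset F$ for all
$t\in T$. A {\em minimal set} is a nonempty compact invariant set with no
proper subset of the same kind.
\end{definition}

Intersections of invariant sets are invariant. So distinct minimal sets are
disjoint and, by compactness and Zorn's lemma, every nonempty compact
invariant set contains a minimal set.

For a bounded Borel function $\varphi$ on $M$ put
$P\varphi(x)=\int\varphi(f_t(x))\,d\nu(t)$. Then $P^k\varphi(x)$ is the
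integral of $\varphi$ with respect to $f^k(x,\nuinf)$, and $P$ preserves
$C(M,\mathbb R)$.

\begin{definition}
A bounded Borel function $h:M\to\mathbb R$ is {\em harmonic} if $Ph=h$ at
every point, and {\em superharmonic} if $Ph\le h$ at every point.
\end{definition}

For a Borel set $Y\subset M\times\De$ put
\[
Y_x=\{\ut:(x,\ut)\in Y\},\qquad h_Y(x)=\nuinf(Y_x).
\]
We have $S^k(x,\ut)=(f^k(x,\ut),\sigma^k\ut)$, where $\sigma^k\ut$ has law
$\nuinf$ and is independent of $t_1,\dots,t_k$. By Fubini's theorem, $h_Y$
is Borel and
\begin{equation}\label{markov}
\nuinf\big(D\cap(S^{-k}Y)_x\big)=\int_D h_Y(f^k(x,\ut))\,d\nuinf(\ut)
\end{equation}
for every Borel set $D\subset\De$ that depends only on $t_1,\dots,t_k$.
In particular
\begin{equation}\label{shift}
h_{S^{-1}Y}=Ph_Y .
\end{equation}
Thus $h_Y$ is harmonic if $S^{-1}Y=Y$, and superharmonic if
$S^{-1}Y\subset Y$.

\section{A Tour of the Proof}
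\label{tour}

\begin{enumerate}
\item[(1)] A superharmonic function comes arbitrarily close to its infimum
in any open set that can be reached from everywhere
(Lemma~\ref{minimum}).
\item[(2)] With B) and Baire's theorem, this gives a zero--one law valid at
every point of a minimal set (Lemmas~\ref{liouville} and~\ref{zeroone}).
\item[(3)] By A), there are finitely many minimal sets, and each has
nonempty interior (section~\ref{finite}).
\item[(4)] By step 2, each minimal set carries a physical measure and lies
entirely in its basin (section~\ref{stationary}).
\item[(5)] By step 1 again, almost every orbit of each point enters the
interior of a minimal set. This defines the sets $V_i(x)$
(section~\ref{averages}).
\end{enumerate}

\section{Fundamental Lemmas}
\label{fundamental}

\begin{lemma}[Minimum principle]\label{minimum}
Let $F$ be a nonempty compact invariant set, and let $U\subset M$ be an
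open set that meets every minimal set contained in $F$. Then
$\inf_{F\cap U}h=\inf_F h$ for every superharmonic $h$.
\end{lemma}

\begin{proof}
The points of $F$ all of whose orbits avoid $U$ form a compact invariant
set disjoint from $U$. This set contains no minimal set, so it is empty.
Hence for each $x\in F$ there is $k\ge0$ such that the open set
$\{\ut:f^k(x,\ut)\in U\}$ is nonempty, which gives $P^k1_U(x)>0$. The
function
\[
g=\sum_{k\ge0}2^{-k-1}P^k1_U
\]
is therefore positive on $F$. It is lower semicontinuous by Fatou's lemma,
since $U$ is open. So $g\ge\delta$ on $F$ for some $\delta>0$.

Subtracting a constant, assume $\inf_Fh=0$, and let
$c=\inf_{F\cap U}h\ge0$. On $F$ we have $h\ge c1_U$ and, as $F$ is
invariant, $h\ge P^kh\ge cP^k1_U$ for all $k$. Thus $h\ge cg\ge c\delta$ on
$F$, which forces $c=0$.
\end{proof}

\begin{lemma}\label{liouville}
Under B), every harmonic function $h$ is constant on every minimal set $F$.
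\end{lemma}

\begin{proof}
Choose uniformly bounded continuous functions $\varphi_n$ with
$\varphi_n\to h$ $m$-a.e.\ (approximate in $L^1(m)$, truncate and pass to a
subsequence). By B), for each $x$ this convergence also holds
$f^K(x,\nuinf)$-a.e. By dominated convergence, the continuous functions
$\psi_n=P^K\varphi_n$ converge to $P^Kh=h$ at {\em every} point.

Suppose that $\inf_Fh<\alpha<\beta<\sup_Fh$. Since $F$ is minimal,
Lemma~\ref{minimum} applies to $h$ and to $-h$ with any open set that meets
$F$. So $F\cap\{h<\alpha\}$ and $F\cap\{h>\beta\}$ are dense in $F$. For
each $N$ they are contained, respectively, in
\[
F\cap\bigcup_{n\ge N}\{\psi_n<\alpha\}
\qquad\text{and}\qquad
F\cap\bigcup_{n\ge N}\{\psi_n>\beta\},
\]
which are thus open and dense in $F$. By Baire's theorem, countably many
open dense subsets of a nonempty compact metric space have a common point.
At such a point $\psi_n<\alpha$ infinitely often and $\psi_n>\beta$
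infinitely often. This contradicts the convergence of $\psi_n$.
\end{proof}

\begin{lemma}[Zero--one law]\label{zeroone}
Assume B). If $F$ is a minimal set and $Y$ is a Borel set with $S^{-1}Y=Y$,
then either $h_Y\equiv0$ on $F$ or $h_Y\equiv1$ on $F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{liouville}, $h_Y$ equals a constant $c$ on $F$. Fix $x\in F$.
Its orbits stay in $F$, so (\ref{markov}) gives
$\nuinf(D\cap Y_x)=c\,\nuinf(D)$ whenever $D$ depends on finitely many
coordinates. These sets form an algebra generating the Borel sets, so the
equality holds for every Borel $D$. Taking $D=Y_x$ we get $c=c^2$.
\end{proof}

\section{Finite Number of Minimal Sets}
\label{finite}

We now assume A) and B) and prove Theorem~\ref{main}.

If $F$ is minimal and $x\in F$, then $F\supset f^K(x,\De)$, so by A) the
set $F$ contains a ball of radius $\xi_0$. Distinct minimal sets are
disjoint and $M$ is compact. Hence there are only finitely many minimal
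sets $F_1,\dots,F_l$, and each $U_i=\inter F_i$ is nonempty. Also $l\ge1$,
because $M$ is invariant.

\section{Stationary Probability Measures}
\label{stationary}

\begin{proposition}\label{physical}
For each $i$ there is a physical probability $\mu_i\ll m$ with
$\supp\mu_i\subset F_i\subset E(\mu_i)$.
\end{proposition}

\begin{proof}
We use the Krylov--Bogolyubov construction. Take $z\in F_i$ and let $\mu_i$
be a weak$^*$ accumulation point of
$\lambda_n=\frac1n\sum_{j=0}^{n-1}f^j(z,\nuinf)$. It is supported in $F_i$.
Since $|\int(P\varphi-\varphi)\,d\lambda_n|\le\frac2n\sup|\varphi|$, we have
\[
\int P\varphi\,d\mu_i=\int\varphi\,d\mu_i
\]
for continuous $\varphi$. Both sides are integrals of $\varphi$ against
Borel probabilities, so the equality extends to bounded Borel $\varphi$.
Taking $\varphi=h_Y$ and using (\ref{shift}) shows that $\mu_i$ is
stationary. If $m(Z)=0$, then $\mu_i(Z)=\int P^K1_Z\,d\mu_i=0$ by B). So
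$\mu_i\ll m$, and in particular $m(F_i)>0$.

If $S^{-1}Y=Y$, then $(\mu_i\times\nuinf)(Y)=\int h_Y\,d\mu_i$ is $0$ or
$1$ by Lemma~\ref{zeroone}. So $\mu_i$ is ergodic, and Birkhoff's theorem
gives $\int h_{G(\mu_i)}\,d\mu_i=1$. By Lemma~\ref{zeroone} again,
$h_{G(\mu_i)}\equiv1$ on $F_i$. This says that $F_i\subset E(\mu_i)$, and
so $\mu_i$ is physical.
\end{proof}

As the $F_i$ are disjoint, items 1 and 2 of the theorem follow.

\section{Time Averages and Minimal Sets}
\label{averages}

Define
\[
Y_i=\{(x,\ut):f^k(x,\ut)\in U_i\text{ for some }k\ge0\},
\qquad V_i(x)=(Y_i)_x .
\]
The set $Y_i$ is open in $M\times\De$, so $V_i(x)$ is open in $\De$.

\medskip\noindent{\em Item 3(a).}
An orbit that enters $F_i$ stays there, and the $F_i$ are disjoint.

\medskip\noindent{\em Item 3(b).}
The set $Y=\bigcup_iY_i$ satisfies $S^{-1}Y\subset Y$, so $h_Y$ is
superharmonic. It equals $1$ on the open set $U=\bigcup_iU_i$, which meets
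every minimal set. Lemma~\ref{minimum} with $F=M$ gives $h_Y\equiv1$.

\medskip\noindent{\em Item 3(c).}
The set $V_i(x)$ is the union of the sets $D_k=\{\ut:f^k(x,\ut)\in U_i\}$,
$k\ge0$. Write $G=G(\mu_i)$. We have $S^{-k}G=G$, and $h_G=1$ on $U_i$ by
Proposition~\ref{physical}. So (\ref{markov}) gives
$\nuinf(D_k\cap G_x)=\nuinf(D_k)$ for every $k$.

\medskip\noindent{\em Continuity.}
Let $x_n\to x$. By 3(b), almost every $\ut$ lies in some $V_j(x)$. Since
$Y_j$ is open, such a $\ut$ lies in $V_j(x_n)$ for all large $n$. By 3(a)
it follows that $1_{V_i(x_n)}\to1_{V_i(x)}$ almost everywhere, for each
$i$. Dominated convergence gives $\nuinf(V_i(x_n)\triangle V_i(x))\to0$.

\medskip
This proves Theorem~\ref{main}. \qed

\begin{remark}
Two further results of~\cite{A} follow at once. First, $\supp\mu_i=F_i$.
Indeed, if an open set $U$ meets $F_i$, then the function $g$ of
Lemma~\ref{minimum} is positive on $F_i$, and $\mu_i(U)=\int g\,d\mu_i>0$.
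Second, every stationary probability $\mu$ is a convex combination of the
$\mu_i$. Indeed, integrating the time averages in item 3 with respect to
$\mu\times\nuinf$ gives $\mu=\sum_i(\mu\times\nuinf)(Y_i)\,\mu_i$.
\end{remark}

\begin{remark}\label{general}
We never used that the $f_t$ are differentiable, invertible or open. The
proof applies verbatim to a continuous map $f:M\times T\to M$, where $M$
and $T$ are compact metric spaces, $\nu$ has full support and $m$ is any
Borel probability. Hypothesis B) is needed for one value of $k$ only.
Hypothesis A) was used only in section~\ref{finite}, and can be weakened to
\begin{enumerate}
\item[A$_0$)] every minimal set has nonempty interior.
\end{enumerate}
To see this, for each minimal $F$ let $W_F$ be the open set of points with
some orbit that meets $\inter F$. The complement of $\bigcup_FW_F$ is
compact and invariant. By A$_0$) it contains no minimal set, so it is
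empty. Thus finitely many $W_F$ cover $M$. The only minimal set that meets
$W_F$ is $F$, so there are finitely many minimal sets.
\end{remark}

\section{An Example}
\label{example}

Lemma~\ref{liouville} would follow directly from Lemma~\ref{minimum} if
some $P^k$ sent bounded Borel functions to continuous ones (the strong
Feller property). We show that, in the setting of Remark~\ref{general},
continuity and B) imply neither this property nor finiteness.

Let $M=\mathbb R/\mathbb Z$ with Lebesgue measure $m$. Let $C\subset(0,1)$
be a Cantor set whose nonempty relatively open subsets have positive
measure. Take $T=C$, and let $\nu$ be the normalized restriction of $m$.
Call $q:C\to(0,1)$ {\em admissible} if $C$ splits into finitely many
disjoint compact pieces on each of which $q$ is affine with positive slope.
Admissible maps are continuous, satisfy $q_*\nu\ll m$, and form a convex
set.

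Choose admissible maps $q_1,q_2,\dots$ with $|q_n(t)-t|\le1/n$ such that
$C$ and the sets $C_n=q_n(C)$ are pairwise disjoint. This can be done by
induction, because $C\cup C_1\cup\dots\cup C_{n-1}$ is compact and nowhere
dense: cut $C$ into small pieces and shrink each one into a nearby interval
that avoids this union. Put $Q_0(t)=t$ and $Q_{1/n}=q_n$, and define $Q_s$
for $\frac1{n+1}<s<\frac1n$ by linear interpolation. Every $Q_s$ is
admissible, and $Q_s(t)$ is continuous on $[0,1]\times C$.

The function equal to $0$ on $C$ and to $1/n$ on $C_n$ is continuous on the
compact set $C\cup\bigcup_nC_n$. Extend it to a continuous function
$\pi:M\to[0,1]$ and set
\[
f(x,t)=Q_{\pi(x)}(t).
\]
Then $f$ is continuous and satisfies B) with $K=1$. The iterates of any
$x\in C_n$ are the independent points $q_n(t_1),q_n(t_2),\dots$ of $C_n$.
Since $m(C_n)>0$, the measures $(q_n)_*\nu$ are infinitely many physical
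absolutely continuous probabilities. Moreover, $P^k1_C$ equals $1$ on $C$
and $0$ on every $C_n$, so it is discontinuous for every $k$. In
particular, no iterate has densities that depend $L^1$-continuously on $x$.

So, contrary to the assertion of~\cite{BNNT} recalled in the introduction,
A) cannot simply be dropped for continuous random maps. The example does
not affect the results of~\cite{BNNT} that take $L^1$-continuity as a
hypothesis.

\section{Some Questions}

\begin{enumerate}
\item[(1)] The maps in section~\ref{example} are not diffeomorphisms. Can
A) be dropped for the $C^1$ families of section~\ref{notation}? For
$C^\infty$ families it can. By B), the image of $(\inter T)^K$ under
$f^K(x,\cdot)$ has positive volume. By Sard's theorem it contains a regular
value, hence an open set, and A$_0$) holds.
\item[(2)] Does Theorem~\ref{main} remain true if the integer $K$ in B) is
allowed to depend on $x$? Lemma~\ref{liouville} uses a single $K$ for all
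points of a minimal set.
\end{enumerate}

\end{document}
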